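\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\def\LL{\pounds}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Optimal congruences for sums involving $\binom{rk}{k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge2$. Mattarei and Tauraso evaluated the polynomials $\sum_{0<k<p}\binom{rk}{k}x^k/k^s$ in terms of finite polylogarithms, modulo $p^2$ for $s=0,1$ and modulo $p$ for $s=2$.
For every $s\ge0$ we determine the largest power of $p$ modulo which such an evaluation exists.
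It is $p^5$ for $s=0,1$, where we give explicit formulas, $p^3$ for $s=2$, and $p^2$ for $s=3,4$. For $s\ge5$ there is no evaluation even modulo $p$.
The negative statements allow products of finite polylogarithms of arbitrary algebraic functions of $x$.
We also treat the ranges $0<k<mq/r$, where $q$ is a power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

The series $\sum_k\binom{rk}{k}x^k$ is algebraic, and dividing its coefficients by powers of $k$ leads to logarithms and polylogarithms.
Some of this structure survives when the series is cut off at a prime $p$, provided one uses the {\em finite polylogarithms} $\LL_n(t)=\sum_{0<k<p}t^k/k^n$.
Fix an integer $r\ge2$, let $c_1,\ldots,c_r$ be the roots of $x(c-1)^r+c^{r-1}$ as a polynomial in $c$, and put
\[
F_s=\sum_{0<k<p}\binom{rk}{k}\frac{x^k}{k^s}.
\]
A typical result, due to Mattarei and Tauraso~\cite[Theorem~3]{MT}, is that
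$F_1\equiv-rx^p\sum_i\LL_1(c_i)\pmod p$ for $p>r$.

The strongest congruences of that paper~\cite[Theorems~13--15]{MT} evaluate $F_0$ and $F_1$ modulo $p^2$, and $F_2$ modulo $p$.
For $r=2$ the modulus $p^3$ had been reached for $F_0$ in~\cite{MT13}, and for the corresponding sum over $0<k<p/2$ in~\cite{PPT}.
Earlier congruences modulo $p$ include those of~\cite{MT3} for $r=3$, and those of Z.-W.~Sun~\cite{SunZW} for arbitrary $r$ and numerical $x$.

Here we find out exactly how far such evaluations can go.
Our main result, Theorem~\ref{thm:main}, states that for every $r\ge2$ the best possible modulus is as follows:
\[
\begin{array}{c|cccccc}
s&0&1&2&3&4&\ge5\\ \hline
\text{modulus in~\cite{MT}}&p^2&p^2&p&&&\\
\text{optimal modulus}&p^5&p^5&p^3&p^2&p^2&\text{none}
\end{array}
\]
The notion of evaluation is made precise in Section~\ref{sec:trunc}. It permits arbitrary algebraic arguments, products, division by powers of $p$, and constants depending on $p$ in any manner.

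In Section~\ref{sec:p5} we write down the congruences modulo $p^5$. They come from replacing $r$ with a variable in one place and interpolating.
Section~\ref{sec:higher} deals with $s=2,3,4$.
In Section~\ref{sec:optimal} we prove optimality, by showing that a better congruence for infinitely many primes would force an impossible identity among complex polylogarithms.

Summing over all the roots $c_i$ is the idea of~\cite{MT}.
We were also guided by an analytic counterpart, for which we refer to Charlton, Gangl and Radchenko~\cite{CGR}.
Nielsen polylogarithms of weight at most four reduce to classical ones. In weight five there is an obstruction involving $\zeta(3)$, which disappears on summing over the arguments of suitable functional equations of the dilogarithm.

Two further matters were left open in~\cite{MT}: congruences modulo $p^2$ over the range $0<k<p/r$, and the replacement of $p$ with a power of $p$ in the summation ranges.
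We settle both in Section~\ref{sec:short}, where we also reach every modulus by means of {\em multiple} polylogarithms. We do not determine the optimal modulus for ordinary finite polylogarithms over those other ranges.
Section~\ref{sec:num} contains a numerical application.

\section{Closed forms and truncation}\label{sec:trunc}

All primes are odd. For each $p$ fix an extension $v_p$ of the Gauss valuation of $\Q(x)$ to an algebraic closure, and write $g\equiv h\pmod{p^N}$ if $v_p(g-h)\ge N$.
Each $c_i$ is a unit whose residue is transcendental over $\F_p$. Hence congruences between rational functions of $c$ may be evaluated at $c=c_i$. We set $\Tr g=\sum_{i=1}^rg(c_i)$.

By a {\em closed form} we mean a finite sum of terms
\begin{equation}\label{eq:closed}
\kappa_p\,g\,h^p\,\LL_{n_1}(f_1)\cdots\LL_{n_l}(f_l)\qquad(l\ge0).
\end{equation}
The number of terms, the positive integers $n_j$, and the algebraic functions $g,h,f_j$ of $x$ must not depend on $p$.
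The constants $\kappa_p\in\Qbar$ are only required to have $v_p(\kappa_p)$ bounded below.
Thus Bernoulli numbers $B_{p-n}$, Fermat quotients and powers such as $h^{(p-1)/2}$ are all admitted.
Closed forms make up a ring, which is stable under $d/dx$.

\begin{theorem}\label{thm:main}
Let $r\ge2$, $s\ge0$ and $N\ge1$. If
\[
\max(s,1)\cdot\max(N-1,1)\le4,
\]
then some closed form is congruent to $F_s$ modulo $p^N$ for all large primes $p$.
Otherwise, no closed form is congruent to $F_s$ modulo $p^N$ for infinitely many primes $p$.
\end{theorem}

The proof occupies Sections~\ref{sec:p5}--\ref{sec:optimal} and starts from an exact identity.
Put $t=1/c$ and $x=-t/(1-t)^r$, so that $\Q[[x]]=\Q[[t]]$, and let $\Phi_s=\sum_{k\ge1}\binom{rk}{k}x^k/k^s$.
As $1-t$ is the series $\mathcal B_r(x)$ of~\cite[Section~2]{MT}, the formulas given there read
\begin{equation}\label{eq:series}
1+\Phi_0=\chi,\quad\text{where }\chi=\frac{c-1}{r-1+c},
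\qquad\text{and}\qquad
\Phi_1=r\log(1-t).
\end{equation}
We write $w_i=c_i/(c_i-1)$.

\begin{lemma}\label{lem:trunc}
Let $f\in\Q[[x]]$, $n\ge1$ and $\varepsilon\in\{0,1\}$. Let $G(t)$ be the sum of the terms of degree less than $n/r$ in $(1-t)^nf\in\Q[[t]]$. Then
\[
H=\sum_{i=1}^r\chi(c_i)^\varepsilon\,w_i^n\,G(1/c_i)
\]
is the sum of the terms of degree less than $n/r$ in $\chi^\varepsilon f\in\Q[[x]]$, except that it has the additional term $rG(1)(-x)^{n/r}$ if $\varepsilon=0$ and $r\mid n$.
Furthermore, $\Tr\chi=0$.
\end{lemma}

\begin{proof}
The $w_i$ are the roots of $\varphi(w)=w^r-w^{r-1}+x$, and
$\chi(c_i)=1/(rw_i-r+1)=w_i^{r-2}/\varphi'(w_i)$.
For a polynomial $h$, the sum $\sum_ih(w_i)/\varphi'(w_i)$ is the coefficient of $w^{r-1}$ in the remainder of $h$ modulo $\varphi$. In particular, $\Tr\chi=0$.

Now $w^nG(1-1/w)$ is a polynomial whose terms have degrees in $(n-n/r,n]$, and its coefficient of $w^n$ is $G(1)$. Hence $H$ is a polynomial in $x$.
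At $x=\infty$ we have $w_i^r\sim-x$. Therefore $\deg H\le(n-\varepsilon)/r$, and a term of degree $n/r$ is as stated.
At $x=0$ one root equals $1/(1-t)$ and contributes $\chi^\varepsilon f+O(x^{n/r})$. The other roots are $O(x^{1/(r-1)})$ and contribute $O(x^{n/r})$.
\end{proof}

For a Laurent series $g$ in $1/c$, let $\{g\}$ be the polynomial in $c$ which has the same terms of positive degree as $g$ and vanishes at $c=1$.
Put $y=1/x=-c(1-1/c)^r$. Since $w_i^r=-xc_i$, the case $n=rp$ of Lemma~\ref{lem:trunc} gives
\begin{equation}\label{eq:trace}
1=x^p\Tr\{y^p\},\qquad
1+F_0=x^p\Tr\bigl(\chi\{y^p\}\bigr),\qquad
F_s=x^p\Tr\{y^p\Phi_s\}.
\end{equation}

\section{Congruences modulo $p^5$}\label{sec:p5}

We abbreviate
\[
U_0(c)=c^p\LL_1(1/c)-\LL_1(1),\qquad
U_1(c)=(1-c)^p\LL_1\bigl(1/(1-c)\bigr).
\]

\begin{theorem}\label{thm:p5}
Let $p>\max(r,5)$. Then
\begin{align*}
\sum_{0<k<p}\binom{rk}{k}\frac{x^k}{k}
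&\equiv\frac{2(2r-1)}{(r-1)p}
+\frac{2x^p}{p}\sum_{i=1}^r\Bigl((r+1)(r-1)^2(c_i^p-1)+\frac{r^3(r-2)}{r-1}(1-c_i)^p\Bigr)\\
&\quad-rx^p\sum_{i=1}^r\bigl((r-1)^2U_0(c_i)+r^2U_1(c_i)\bigr)\\
&\quad+r^3(r-1)^2p^4x^p\sum_{i=1}^rc_i^p\LL_5(1-1/c_i)\pmod{p^5},
\end{align*}
and
\begin{align*}
\sum_{0\le k<p}\binom{rk}{k}x^k
\equiv x^p\sum_{i=1}^r\frac{c_i-1}{r-1+c_i}
\Bigl(&(2r+1)(r-1)^2(1-c_i^p)-r^2(2r-3)(1-c_i)^p\\
&+r(r-1)p\bigl((r-1)U_0(c_i)+rU_1(c_i)\bigr)\\
&+r^2(r-1)^2p^4c_i^p\LL_4(1-1/c_i)\Bigr)\pmod{p^5}.
\end{align*}
\end{theorem}

In particular, the truncated logarithm $\LL_1$ suffices for both sums modulo $p^4$.

\begin{proof}
Consider the following polynomials in a new variable $\rho$:
\[
R(\rho)=\bigl\{-c^p(1-1/c)^{\rho p}\bigr\}=\sum_{n\ge0}R_n\rho^n,
\qquad T(\rho)=\Tr R(\rho).
\]
By Equations~\eqref{eq:series} and~\eqref{eq:trace},
\begin{equation}\label{eq:T}
x^pT(r)=1,\qquad F_1=\frac rp\,x^p\,T'(r),\qquad 1+F_0=x^p\Tr\bigl(\chi R(r)\bigr).
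\end{equation}
For $n\ge1$, the terms of degree less than $p$ in $(-\log(1-t))^n/n!$ add up to
\[
L_n(t)=\sum_{0<k_1<\dots<k_n<p}\frac{t^{k_n}}{k_1\cdots k_n}.
\]
Hence $R_n=-(-p)^n\bigl(c^pL_n(1/c)-L_n(1)\bigr)$ is a multiple of $p^n$.
It is known that $L_n(t)\equiv(-1)^{n-1}\LL_n(1-t)\pmod p$ for $p>n+1$, see~\cite[Section~2]{MT13}. Thus
\begin{equation}\label{eq:Rn}
R_n\equiv p^nc^p\LL_n(1-1/c)\pmod{p^{n+1}}\qquad(n=4,5).
\end{equation}
Expanding $\log(1-1/c)$ as $-\sum_kc^{-k}/k$ and as $\sum_k(1-c)^{-k}/k$, we find the exact values
\begin{equation}\label{eq:data}
R(0)=1-c^p,\quad R'(0)=pU_0,\quad R(1)=(1-c)^p,\quad R'(1)=pU_1.
\end{equation}

Modulo $p^5$ the polynomial $R$ has degree at most four, so Hermite interpolation gives
\begin{align*}
R(r)&\equiv(2r+1)(r-1)^2R(0)-r^2(2r-3)R(1)\\
&\quad+r(r-1)^2R'(0)+r^2(r-1)R'(1)+r^2(r-1)^2R_4\pmod{p^5}.
\end{align*}
This proves the second congruence.

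For the first we need $T$ modulo $p^6$. Its degree is then at most five, but we know the extra value $T(r)$.
For a polynomial $T$ of degree at most five, the residues of $T(\rho)/\bigl(\rho(\rho-1)(\rho-r)\bigr)^2$ at $0,1,r$ add up to the coefficient of $\rho^5$. Therefore
\begin{align*}
T'(r)&\equiv\frac{2(2r-1)}{r(r-1)}T(r)-\frac{2(r+1)(r-1)^2}{r}T(0)+\frac{2r^2(r-2)}{r-1}T(1)\\
&\quad-(r-1)^2T'(0)-r^2T'(1)+r^2(r-1)^2\Tr R_5\pmod{p^6}.
\end{align*}
It remains to insert Equations~\eqref{eq:T}--\eqref{eq:data}.
\end{proof}

\begin{rem}\label{rem:R4}
The six quantities $T(0)$, $T'(0)$, $T(1)$, $T'(1)$, $T(r)$ and $\Tr R_5$ determine all the coefficients of $T$ modulo $p^6$. In particular, $\Tr R_4$ is congruent to a closed form modulo $p^6$.
\end{rem}

\section{Congruences for sums with $k^2$, $k^3$ or $k^4$ in the denominator}\label{sec:higher}

In this section $p$ is large, and closed forms are taken in the variable $c$. Applying $\Tr$ turns them into closed forms in $x$.
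We work with polynomials in $c$ modulo constants. When a representative is needed, we take the one vanishing at $c=1$.
Define operators $A$ and $B$ by
\[
d(Ah)=\bigl(h-h(0)\bigr)\frac{dc}{c},\qquad
d(Bh)=\bigl(h-h(1)\bigr)\frac{dc}{c-1}.
\]
Thus $Ac^k=c^k/k$ and $B(1-c)^k=(1-c)^k/k$ for $k\ge1$, and both operators preserve the $p$-integral polynomials of degree less than $p$.
For Laurent series in $1/c$, comparing terms of positive degree shows that
\begin{equation}\label{eq:rule}
dG=g\,\frac{dc}c+h\,\frac{dc}{c-1}\quad\text{implies}\quad\{G\}=A\{g\}+B\{h\}.
\end{equation}
With $\rho$ an integer, $\alpha=1-r$ and $\beta=r$, we put
\[
a=pA,\quad b=pB,\quad\delta=b-a,\quad\mu=a+\rho\delta,\quad\lambda=\alpha a+\beta b,\quad
\xi=\frac{1-c^p-(1-c)^p}{p}.
\]
The definitions give $(B-A)c^p=\LL_1(c)$, and then
\begin{equation}\label{eq:xi}
(1-b)\xi=\LL_1(c),\qquad(1-a)\xi=\LL_1(1-c).
\end{equation}
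On polynomials of degree less than $p$, the operator $1-\mu$ is inverted by a $p$-adically convergent geometric series.

\begin{lemma}\label{lem:op}
We have $R(\rho)=-c^p-\rho p(1-\mu)^{-1}(1-b)\xi$ and, for $s\ge1$,
\[
p^{s-1}\{y^p\Phi_s\}=(-1)^sr\,\lambda^{s-1}(1-\lambda)^{-s}(1-a)(1-\lambda)^{-1}(1-b)\xi.
\]
\end{lemma}

\begin{proof}
Equation~\eqref{eq:rule} gives $R(\rho)=\mu R(\rho)$. Since $\mu c^p=c^p+\rho p\LL_1(c)$ and $R(\rho)+c^p$ has degree less than $p$, the first formula follows.
Put $G_s=\{y^p\Phi_s\}$. From $d\Phi_1=r\,d\log(1-1/c)$, Equation~\eqref{eq:rule} and $r\delta=\lambda-a$ we get
\[
(1-\lambda)G_1=r(B-A)R(r)=-r(1-a)(1-\lambda)^{-1}\LL_1(c).
\]
For $s\ge2$, the equation $d\Phi_s=-\Phi_{s-1}\,dy/y$ gives $p(1-\lambda)G_s=-\lambda G_{s-1}$.
\end{proof}

For power series $u,v$ over $\Q$ in the noncommuting variables $a,b$, taken modulo terms of degree at least five, write $u\sim v$ if $(u-v)\xi$ is congruent to a closed form modulo $p^5$.

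\begin{lemma}\label{lem:linear}
Each of $1$, $a$, $b$, $ab$, $ba$, $a^4$, $b^4$, $\delta^4$ and $\mu^2+\mu^3+\mu^4$ is $\sim0$. Moreover,
\[
a^2\sim a^2b\sim-a^3b,\qquad b^2\sim b^2a\sim-b^3a,\qquad
\mu^3\sim-\mu^4+(1-\rho)^2a^3b+\rho^2b^3a.
\]
\end{lemma}

\begin{proof}
Clearly $1\sim0$. By Equation~\eqref{eq:xi} we have $a^n(1-b)\xi=p^n\LL_{n+1}(c)$, so $a^n\sim a^nb$ for $n\ge0$. Similarly $b^n\sim b^na$. This accounts for $a,b,ab,ba,a^4,b^4$.

The polynomials $E_n=c^p\bigl(\LL_n(1)-\LL_n(1-1/c)\bigr)$ have degree less than $p$, and differentiation shows that
\[
(1-a)E_1=\xi,\qquad(1-a)E_{n+1}=(B-A)E_n-\LL_n(1)\LL_1(c).
\]
Hence $E=\sum_{n=1}^5(\rho p)^{n-1}E_n$ satisfies $(1-\mu)E\equiv\xi-\kappa(1-b)\xi\pmod{p^5}$, where $\kappa=\sum_{n=1}^4(\rho p)^n\LL_n(1)$.
By Wolstenholme's theorem $p^3$ divides $\kappa$, and so
\[
(1-\mu)^{-1}\xi\equiv E+\kappa(1+\mu-b)\xi\pmod{p^5}.
\]
Thus $\mu^2+\mu^3+\mu^4\sim0$. This holds for every integer $\rho$, hence for each coefficient of a power of $\rho$; in particular $\delta^4\sim0$.
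The cases $\rho=0,1$ give $a^2\sim-a^3\sim-a^3b$ and $b^2\sim-b^3a$. The last relation follows from $\mu^2\sim(1-\rho)^2a^2+\rho^2b^2$.
\end{proof}

Further relations come from products. Put $C=c^p$. Given words $u,v$ in $A,B$, introduce a third letter $Z$ and define $u*v$ through the shuffle product, by $(uZ)\sh(vZ)=(u*v)Z$.
Then substitute $Z=CA+(1-C)B$. Here $C$ is treated as a scalar, by which we multiply after applying all operators.

\begin{lemma}\label{lem:product}
Let $u,v$ have total length $n$. Modulo $p$, the polynomial $(u\xi)(v\xi)+(u*v)\xi$ is a linear combination, with coefficients in $\F_p+\F_pC$, of $1$ and the $u'\xi$ for words $u'$ of length at most $n$.
\end{lemma}

\begin{proof}
Write a polynomial over $\F_p$ of degree less than $2p$ as $g_0+Cg_1$ with $\deg g_j<p$, and let $A$ and $B$ act on $g_0$ and $g_1$ separately.
Suppose three such polynomials satisfy $dG=g\,dc/c+h\,dc/(c-1)$. Then
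\[
d(G-Ag-Bh)=\bigl(g_0(0)+Cg_1(0)\bigr)\frac{dc}c+\bigl(h_0(1)+Ch_1(1)\bigr)\frac{dc}{c-1}.
\]
This form has no finite pole, so it equals $\bigl(kc^{p-1}+k'(c-1)^{p-1}\bigr)dc$ with $k,k'\in\F_p$. It is exact, so $k+k'=0$ and it is a multiple of $d\xi$.
Hence $G-Ag-Bh$ lies in the $\F_p$-span of $1,C,\xi$.

Apply this to $G=(u\xi)(v\xi)$, using the Leibniz rule.
If $u=Xu_1$ with $X\in\{A,B\}$, differentiating the first factor contributes $X\bigl((u_1\xi)(v\xi)\bigr)$ and a constant multiple of $Xv\xi$.
If $u$ is empty it contributes $-Zv\xi$, because $d\xi=-C\,dc/c-(1-C)\,dc/(c-1)$.
The second factor is treated likewise. This is the recursion for the shuffle product, and the claim follows by induction on $n$.
\end{proof}

Together with Theorem~\ref{thm:p5}, the next result proves the first half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:higher}
The sum $F_2$ is congruent to a closed form modulo $p^3$, and $F_3$ and $F_4$ are congruent to closed forms modulo $p^2$.
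\end{theorem}

\begin{proof}
We first show that $u\xi$ is congruent to a closed form modulo $p^4$ for every word $u$ in $a,b$.
Lemma~\ref{lem:linear} gives this for the words of length at most two, for $a^2b$ and $b^2a$, and for all $\mu^3$. The latter span $a^3$, $b^3$, $a^2b+aba+ba^2$ and $b^2a+bab+ab^2$.
So it suffices to treat $aba$ and $bab$.
Since $A*A=4AAZ+2AZA$, Lemma~\ref{lem:product} gives a closed form for $(1-C)ABA\xi$ modulo $p$, and we may divide by $1-C\equiv(1-c)^p$.
In the same way $B*B$ gives $C\cdot BAB\xi$.
By Lemma~\ref{lem:op} and Equation~\eqref{eq:trace}, the assertions on $F_2$ and $F_3$ follow.

For $F_4$ we must evaluate the trace of $\lambda^3(1+5\lambda-a-b)\xi$ modulo $p^5$. By Lemma~\ref{lem:linear},
\[
\lambda^3(1+5\lambda-a-b)\sim\tau,\quad\text{where}\quad
\tau=4\lambda^4-\lambda^3(a+b)+\alpha^2a^3b+\beta^2b^3a.
\]
We claim that
\begin{equation}\label{eq:tau}
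\tau\sim3\alpha\beta(\beta-\alpha)\,\delta^3b.
\end{equation}
In degree four we may use coefficients in $\mathcal O=\Q[C,C^{-1},(1-C)^{-1}]$.
Identify the $\mathcal O$-span of the products $l^3l'$, where $l,l'$ are linear forms in $a,b$, with the module of differential $1$-forms with cubic coefficients in commuting variables $a,b$, by $l^3l'\mapsto l^3\,dl'$.
Put $\nu=Ca+(1-C)b$. Lemma~\ref{lem:product}, applied to $\xi\cdot l^3\xi$, gives
\[
\nu l^3+l\nu l^2+l^2\nu l+2l^3\nu\sim0.
\]
By linearity this says that $\nu\,dh+2h\,d\nu\sim0$ for every cubic $h$.

Define $\Delta g$ by $d(\nu g)=\Delta g\;da\wedge db$.
If $\Delta g=0$, then $\nu g=dH$ for a quintic $H$. In the coordinates $\nu,\delta$ both partial derivatives of $H$ are multiples of $\nu$, so $H=\nu^2h$ and $g=\nu\,dh+2h\,d\nu\sim0$.
Writing $dl\wedge dl'=[l,l']\,da\wedge db$, we have
\[
\Delta(l^3l')=[\nu,l']\,l^3+3[l,l']\,\nu l^2.
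\]
Thus $\Delta$ sends $a^4$, $b^4$, $\delta^4$, which are $\sim0$, to $(C-1)a^3$, $Cb^3$, $\delta^3$.
These span the cubics whose coefficients of $a^2b$ and $ab^2$ add up to zero.
Consequently, if $\pi(g)$ denotes the sum of those two coefficients in $\Delta g$, then $\pi(g)=0$ implies $g\sim0$.
Using $\alpha+\beta=1$ we compute
\begin{gather*}
\pi(a^3b)=3(1-C),\quad\pi(b^3a)=-3C,\quad\pi(\delta^3b)=3,\quad\pi(\lambda^4)=3\alpha\beta(C-\alpha),\\
\pi\bigl(\lambda^3(a+b)\bigr)=3\alpha\beta(2C-1)+3(\alpha-\beta)\bigl(1-C\alpha^2-(1-C)\beta^2\bigr).
\end{gather*}
The terms in $C$ cancel in $\pi(\tau)$, leaving $9\alpha\beta(\beta-\alpha)$. This proves Equation~\eqref{eq:tau}.

Finally, Lemma~\ref{lem:op} gives $R_4\equiv p(\delta^3b-\sigma)\xi\pmod{p^6}$, where $\sigma$ is the coefficient of $\rho^3$ in $\mu^2+\mu^3+\mu^4$.
Since $\sigma\sim0$, Remark~\ref{rem:R4} provides a closed form for $\Tr(\delta^3b\,\xi)$ modulo $p^5$, as required.
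\end{proof}

\section{Optimality of the moduli}\label{sec:optimal}

Let $K$ be a finite extension of $\Qbar(x)$ containing the $c_i$. Embed $\Qbar$ in $\C$, and let $X$ be the compact Riemann surface of $K$.
Let $V$ be the complex span of the forms $d\log f$, with $f\in K^*$.
A function is determined by its divisor up to a constant, so $V\cong(K^*/\Qbar^*)\otimes\C$ and an element of $V$ is determined by its residues.
Let $e_P\in V^*$ denote the residue at $P\in X$.

We write elements of the tensor algebra $\mathsf T(V)$ as words, and put
\[
\ell_n(f)=(d\log f)^{n-1}\,d\log(1-f)
\]
for nonconstant $f\in K$.
Call an element of $V^{\otimes5}$ {\em classical} if it is a linear combination of tensors $\ell_5(f)$ and shuffle products of shorter tensors.
Such shuffle products vanish on Lie polynomials in elements of $V^*$, see~\cite[Chapter~3]{Reu}.
Put $\theta=dx/x$ and $\omega_i=dc_i/c_i$. Then
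\begin{equation}\label{eq:forms}
\theta=(r-1)\omega_i-r\,d\log(1-c_i),\qquad\chi(c_i)\theta=-\omega_i,\qquad\sum_i\omega_i=0.
\end{equation}
At a point above $x=\infty$ all the $c_i$ equal $1$. At a point above $x=0$ one of them has a pole and the others vanish.

We shall use the Bloch--Wigner function $D$ and the single-valued trilogarithm $\mathcal L_3$, see~\cite{Zagier}. With $u=\log|z|$ and $v=\log|1-z|$, they are
\[
D=\operatorname{Im}(\Li_2-u\Li_1),\qquad
\mathcal L_3=\operatorname{Re}(\Li_3-u\Li_2+\tfrac13u^2\Li_1).
\]
Both are continuous on the Riemann sphere and vanish at $0$ and $\infty$. Also, $\mathcal L_3(1)=\zeta(3)$ and
\begin{equation}\label{eq:dL}
dD=u\,d\arg(1-z)-v\,d\arg z,\qquad
d\mathcal L_3=-D\,d\arg z+\tfrac13u\,(v\,du-u\,dv).
\end{equation}
The next lemma is a variant of Zagier's criterion for functional equations~\cite{Zagier}, in which multiplicative constants are disregarded.

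\begin{lemma}\label{lem:L3}
Write $\langle f\rangle=d\log f\otimes\bigl(d\log f\wedge d\log(1-f)\bigr)\in V\otimes\bigwedge^2V$.
If $\sum_jb_j\langle f_j\rangle=0$ with $b_j\in\R$, then $\sum_jb_j\mathcal L_3(f_j)$ is constant on $X$.
\end{lemma}

\begin{proof}
Let $W$ be the real span of the functions $1$ and $\log|f|$, with $f\in K^*$, so that $V\cong(W/\R)\otimes\C$. Put $u_j=\log|f_j|$ and $v_j=\log|1-f_j|$.
Taking the residue at a point $P$ in the first factor, we get
$\sum_jb_j\ord_P(f_j)\,u_j\wedge v_j=1\wedge h$ in $\bigwedge^2W$, for some $h\in W$.
By Equation~\eqref{eq:dL}, the function $\sum_jb_j\ord_P(f_j)D(f_j)$ is a harmonic conjugate of $h$ outside a finite set.
Being continuous on $X$, it is constant, and it vanishes at $P$. Hence it is zero, and $1\wedge h=0$.

Since $P$ is arbitrary, we conclude that $\sum_jb_jD(f_j)\,d\arg f_j=0$, and that
$\sum_jb_ju_j\otimes(u_j\wedge v_j)=1\otimes\sigma$ for some $\sigma\in\bigwedge^2W$.
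The left-hand side has zero image in $\bigwedge^3W$, so $\sigma=1\wedge h'$ with $h'\in W$.
Now Equation~\eqref{eq:dL} gives $d\sum_jb_j\mathcal L_3(f_j)=-dh'/3$.
Thus our function is continuous on $X$ and harmonic outside a finite set, hence constant.
\end{proof}

\begin{lemma}\label{lem:words}
None of the following tensors is classical:
\[
\theta^4\omega_1,\qquad\omega_1\theta^4,\qquad
\sum_i\theta\,\omega_i\omega_i\,\theta^2,\qquad\sum_i\theta^2\omega_i\omega_i\,\theta.
\]
\end{lemma}

\begin{proof}
Suppose one of the first two equals $\sum_ja_j\ell_5(f_j)$ modulo shuffle products. We may take the $a_j$ rational.
Choose $P,Q\in X$ with $c_1(P)=0$ and $c_1(Q)=1$, and evaluate on $[e_P,[e_Q,[e,[e',e'']]]]$ for variable $e,e',e''\in V^*$. In both cases the result is
\[
\theta(e_P)\theta(e_Q)\;\theta\otimes(\theta\wedge\omega_1)=\sum_ja_j\ord_P(f_j)\ord_Q(f_j)\langle f_j\rangle.
\]
By Equation~\eqref{eq:forms} the left-hand side is a nonzero rational multiple of $(r-1)\langle c_1\rangle+r\langle1-c_1\rangle$.
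Every $f_j$ which contributes to the right-hand side has a zero or a pole at both $P$ and $Q$.
By Lemma~\ref{lem:L3}, the function $(r-1)\mathcal L_3(c_1)+r\mathcal L_3(1-c_1)$ therefore has the same value at $P$ and $Q$.
But these values are $r\zeta(3)$ and $(r-1)\zeta(3)$.

For the other two tensors, let $e$ be the residue at a point above $x=\infty$, scaled so that $\theta(e)=1$. Then $\omega_i(e)=0$ for all $i$.
Let $e'$ be the residue at a point above $x=0$, corrected by a multiple of $e$ so that $\theta(e')=0$. The $\omega_i(e')$ are nonzero integers.
The Lie polynomial $\psi=[[e,e'],[e,[e,e']]]$ annihilates every $\ell_5(f)$, because $(d\log f)^2$ and $(d\log f)^3$ vanish on Lie polynomials. So it annihilates all classical tensors.
However, the words $ee'e'ee$ and $eee'e'e$ have coefficient $1$ in $\psi$, so both of our tensors take the value $\sum_i\omega_i(e')^2>0$ on $\psi$.
\end{proof}

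We now connect congruences with analytic functions.
Each element of $K^*$ is a $v_p$-unit for almost all $p$.
Moreover, for almost all $p$ we have $v_p(dg/dx)\ge v_p(g)$ for all $g\in K$.
Indeed, write $K=\Qbar(x,z)$. By the Bertini--Noether theorem the minimal polynomial of $z$ remains irreducible after reduction, for almost all $p$.
Then $v_p(g)$ is the least Gauss valuation of the coordinates of $g$ in the basis $1,z,z^2,\ldots$, and we only need $dz/dx$ to be integral.

Fix $N\ge1$ and an infinite set $\Sigma$ of primes. Let $M$ be the space of sequences $(g_p)_{p\in\Sigma}$ in $K$ with $v_p(g_p)$ bounded below, modulo those with $v_p(g_p)\ge N$ for almost all $p$.
By the above, $M$ is a vector space over $K$ on which $d/dx$ acts, that is, a differential module. Each of its elements is killed by a power of $p$.

Fix $o\in X$ with $x(o)$ transcendental, so that all elements of $K$ are holomorphic at $o$.
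A {\em solution} of a finite-dimensional differential submodule $M'$ of $M$ is a $K$-linear map $\phi$, from $M'$ to the holomorphic germs at $o$, which commutes with $d/dx$.
By the existence theorem for linear differential equations, the values at $o$ of $\phi$ on a basis of $M'$ can be prescribed at will.
Let $\mathcal P$ be the $\C(X)$-algebra of germs generated by all $\log f$ and $\Li_n(f)$, with $f\in K$ nonconstant.

\begin{lemma}\label{lem:transfer}
A closed form whose functions belong to $K$ lies in a finite-dimensional differential submodule of $M$ all of whose solutions take values in $\mathcal P$.
\end{lemma}

\begin{proof}
It suffices to treat one term~\eqref{eq:closed}, with $g=1$ and with any constant factors absorbed in $\kappa_p$.
For nonconstant $f$ we have
\[
d(f^p)=pf^p\,\frac{df}f,\qquad d\LL_1(f)=\frac{f-f^p}{1-f}\,\frac{df}f,\qquad d\LL_{k+1}(f)=\LL_k(f)\,\frac{df}f.
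\]
So the vector $(1,f^p,\LL_1(f),\ldots,\LL_n(f))$ solves a triangular system $dY=(\Omega_0+\epsilon\Omega_1)Y$ with $\epsilon=p$, where $\Omega_0,\Omega_1$ are independent of $p$.
When $\epsilon$ is an indeterminate, this system has a fundamental matrix which is invertible over $\mathcal P[[\epsilon]]$.
In fact, $f^\epsilon=\exp(\epsilon\log f)$, and the $\C[\log f]$-span of $1$ and the $\Li_k(f)$ contains the primitives of $(\log f)^j\,df/(1-f)$ and is stable under integration against $df/f$.

The same properties hold for tensor products of such systems. Hence our term is an entry of a vector $Y$ over $M$ which solves a system with these properties.
Choose $m$ with $p^mY=0$, and let $M'$ be spanned by the entries of the $p^jY$ for $0\le j<m$.
For any solution $\phi$ of $M'$, the vector $\sum_{j<m}\phi(p^jY)\epsilon^{m-1-j}$ solves the system modulo $\epsilon^m$.
Modulo $\epsilon^m$ it is thus the fundamental matrix times a vector over $\C[\epsilon]$, and its coefficients lie in $\mathcal P$.
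\end{proof}

Let $I$ denote iterated integration from $o$, with $I(1)=1$ and $dI(\omega w)=I(w)\,\omega$ for $\omega\in V$.
Since $V$ contains no nonzero differential of a function in $\C(X)$, the theorem of Deneufch\^atel, Duchamp, Hoang Ngoc Minh and Solomon~\cite[Theorem~1]{DDMS} shows that $I$ is injective on $\C(X)\otimes\mathsf T(V)$.
It takes shuffle products to products, and $\Li_n(f)+I(\ell_n(f))$ is a polynomial in $\log f$.
Hence $\mathcal P$ corresponds to the graded shuffle algebra generated over $\C(X)$ by $V$ and the $\ell_n(f)$. In particular:
\begin{equation}\label{eq:criterion}
\parbox{0.8\textwidth}{if $I(w)\in\mathcal P$, then the component of degree five of $w$ is a $\C(X)$-linear combination of classical tensors.}
\end{equation}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:main}]
Suppose $F_s$ is congruent modulo $p^N$ to a closed form for all $p$ in an infinite set $\Sigma$. Take $K$ large enough to contain its functions.
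We may decrease $N$, and we may decrease $s$ by applying $x\,d/dx$.
So we may assume that $(s,N)$ is $(0,6)$, $(2,4)$, $(3,3)$ or $(5,1)$.

Put
\[
\Pi(c)=\frac1r\binom{rp}{p}+\sum_{0\le j<p}\binom{rp}{j}(-c)^{p-j},\qquad
J_i=x^p\Pi(c_i),\qquad\kappa=\frac{r-1}{r}\binom{rp}p,\qquad\gamma=\kappa x^p.
\]
On the $c$-line, the finite poles of $d\Pi+p\Pi\theta$ are simple and lie in $\{0,1\}$, and the residue at $0$ is $p\kappa$.
At infinity $\Pi=y^p-\kappa+O(1/c)$, so this form is $\bigl(p\kappa/c+O(c^{-2})\bigr)dc$ there. Therefore it equals $p\kappa\,dc/c$.
By Equation~\eqref{eq:trace} and $\Tr\chi=0$ we have $1+F_0=\sum_i\chi(c_i)J_i$. Altogether,
\begin{equation}\label{eq:system}
d\gamma=p\gamma\,\theta,\qquad dJ_i=p\gamma\,\omega_i,\qquad
dF_1=-\theta-\sum_iJ_i\omega_i,\qquad dF_{k+1}=F_k\,\theta.
\end{equation}
Enlarge the module of Lemma~\ref{lem:transfer} by adjoining $1$, the $p^j\gamma$, the $J_i$, and $F_0,\ldots,F_s$.
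The result is a finite-dimensional differential module, and each of its solutions satisfies $\phi(F_s)\in\mathcal P$.

Suppose $N\ge2$. Since $\kappa\equiv r-1\pmod p$, the element $p^{N-1}\gamma$ of $M$ is nonzero. Its derivative vanishes, so there is a solution with $\phi(p^{N-1}\gamma)=1$.
Integrating Equation~\eqref{eq:system}, we find that $\phi(F_s)=I(w)$, where the component of $w$ of degree five is
\[
\sum_i\chi(c_i)\otimes\omega_i\theta^4\quad\text{if }s=0,\qquad
-\sum_i\theta^{s-1}\omega_i\omega_i\theta^{N-2}\quad\text{if }s=2,3.
\]
For $s=2,3$ this contradicts~\eqref{eq:criterion} and Lemma~\ref{lem:words}.
For $s=0$, apply to the first factor the constant term of the Laurent expansion at a pole of $c_1$. There $\chi(c_1)=1$, and $\chi(c_i)=-1/(r-1)$ for $i>1$.
As $\sum_i\omega_i=0$, we deduce that $\frac r{r-1}\omega_1\theta^4$ is classical, again a contradiction.

Finally, let $(s,N)=(5,1)$. In $M$ we then have $J_i=x^p(1-c_i^p)$ and $dJ_i=0$.
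In the residue field of $v_p$ on $K$, which is a function field over $\overline{\F}_p$, each $c_i$ has a pole at which the other roots are regular.
Hence the $J_i$ are linearly independent over $\Qbar$ and so, having zero derivatives, over $K$.
Choose a solution with $\phi(J_1)=1$ and $\phi(J_i)=0$ for $i>1$. Then $\phi(F_5)=I(w)$, where $w$ has the component $-\theta^4\omega_1-\phi(1)\theta^5$ in degree five.
Since $\phi(1)$ is constant and $\theta^5$ is classical, this contradicts Lemma~\ref{lem:words} once more.
\end{proof}

\section{Shorter ranges and prime powers}\label{sec:short}

Lemma~\ref{lem:trunc} is not tied to the range $0<k<p$. In this section $p>r$, $q$ is a power of $p$, and $1\le m\le r$. Recall that $w_i=c_i/(c_i-1)$.

\begin{theorem}\label{thm:short}
Let $L(t)=\sum_{0<j<mp/r}t^j/j$. Then
\[
\sum_{0\le k<mq/r}\binom{rk}{k}x^k\equiv\sum_{i=1}^r\frac{c_i-1}{r-1+c_i}\,w_i^{mq}\bigl(1-mpL(c_i^{-q/p})\bigr)\pmod{p^2}
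\]
and, if $m<r$,
\[
\sum_{0<k<mp/r}\binom{rk}{k}\frac{x^k}k\equiv\frac{2r}{mp}\Bigl(1-\sum_{i=1}^rw_i^{mp}\Bigr)+r\sum_{i=1}^rw_i^{mp}L(1/c_i)\pmod{p^2}.
\]
\end{theorem}

For $m=1$ we have $L(t)=\sum_{z^r=t}\LL_1(z)$, so we obtain closed forms over the range $0<k<p/r$.

\begin{proof}
Since $(1-t)^{mq}\equiv(1-t^{q/p})^{mp}\pmod{p^2}$, its terms of degree less than $mq/r$ add up to $1-mpL(t^{q/p})$ modulo $p^2$.
The first congruence is now Lemma~\ref{lem:trunc} with $f=1$ and $\varepsilon=1$.

For the second, put $\widetilde T(\rho)=\sum_iw_i^{mp}\sum_{0\le j<mp/r}\binom{\rho mp}{j}(-c_i)^{-j}$.
By Lemma~\ref{lem:trunc} we have $\widetilde T(1)=1$, and our sum equals $r\widetilde T'(1)/(mp)$.
Modulo $p^3$ the degree of $\widetilde T$ is at most two, so $\widetilde T'(1)\equiv2\widetilde T(1)-2\widetilde T(0)-\widetilde T'(0)$.
Here $\widetilde T(0)=\sum_iw_i^{mp}$ and $\widetilde T'(0)=-mp\sum_iw_i^{mp}L(1/c_i)$.
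\end{proof}

\begin{rem}
Lemma~\ref{lem:trunc} with $n=1$ gives $\sum_ic_i/(r-1+c_i)=1$. Using this, $w_i^r=-xc_i$ and $\sum_ic_i=r-1/x$, the cases $m=r$ and $m=1$ of the first congruence yield
\begin{align*}
\sum_{0<k<q}\binom{rk}{k}x^k&\equiv-rx^q\sum_{i=1}^r\frac{c_i-c_i^q}{r-1+c_i}\pmod p,\\
\sum_{0<k<q/r}\binom{rk}{k}x^k&\equiv-\sum_{i=1}^r\frac{c_i-c_i^q}{(1-c_i^q)(r-1+c_i)}\pmod p.
\end{align*}
This answers the question in~\cite[Remark~9]{MT} affirmatively. For numerical $x$, the first sum was expressed modulo $p$ through a linear recurrence in~\cite[Theorem~2.1]{SunZW}.
\end{rem}

Every modulus becomes accessible with finite multiple polylogarithms, as studied in~\cite{SS}.
For a sequence $\mathbf e=(e_1,\ldots,e_\ell)$ of positive integers with sum $|\mathbf e|$, put
\[
\Li_{\mathbf e}^{<z}(t)=\sum_{z>k_1>\dots>k_\ell>0}\frac{t^{k_1}}{k_1^{e_1}\cdots k_\ell^{e_\ell}}.
\]
Let $g(\mathbf e)$ be the number of entries which precede the last entry greater than $1$, and $0$ if there is no such entry.

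\begin{theorem}\label{thm:all}
For $s,n\ge1$, the sum $\sum_{0<k<n/r}\binom{rk}{k}x^k/k^s$ equals
\[
-\sum_{j\ge0}(-n)^j\sum_{\substack{|\mathbf e|=s+j\\ \ell>j}}r^{\ell-j}
\left(\binom{\ell}{j}-\binom{g(\mathbf e)}{\ell-j}\right)\sum_{i=1}^rw_i^n\Li^{<n/r}_{\mathbf e}(1/c_i),
\]
where the term in $x^{n/r}$ of this polynomial is to be omitted if $r\mid n$.
If $n=mq$, then $(q/p)^s$ times the $j$th summand is divisible by $p^j$.
\end{theorem}

\begin{proof}
Put $\eta_0=dt/t$ and $\eta_1=dt/(1-t)$, so that $dx/x=\eta_0+r\eta_1$.
As iterated integrals from $t=0$, the series $\Phi_s$ and $(1-t)^n$ correspond to $-r(\eta_0+r\eta_1)^{s-1}\eta_1$ and $\sum_j(-n)^j\eta_1^j$, while $\Li^{<\infty}_{\mathbf e}$ corresponds to $\eta_0^{e_1-1}\eta_1\cdots\eta_0^{e_\ell-1}\eta_1$.
An occurrence of this last word in the shuffle product of the first two expressions is a choice of the $\ell-j$ letters $\eta_1$ which come from $\Phi_s$. The only restriction is that they must not all precede the last $\eta_0$.
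Now apply Lemma~\ref{lem:trunc} with $f=\Phi_s$ and $\varepsilon=0$. The last assertion holds because $v_p(q/k)\ge1$ for $0<k<q$.
\end{proof}

\section{A numerical application}\label{sec:num}

Let $q_p(2)=(2^{p-1}-1)/p$. For $p>5$ we have
\begin{equation}\label{eq:num}
\sum_{0<k<p}\binom{3k}{k}\frac{2^k}{k}\equiv-3p\,q_p(2)^2+2p^2q_p(2)^3+\frac{33}{8}p^2B_{p-3}\pmod{p^3}.
\end{equation}
Modulo $p^2$ this was conjectured by Z.-W.~Sun and proved in~\cite[Section~6]{MT}.

The polynomial $T$ of Section~\ref{sec:p5} has coefficients which are $p$-integral polynomials in $1/x$, so we may take $r=3$ and $x=2$. The roots are then $1/2$ and $1\pm i$.
The polynomial $\Theta=2^pT-1$ vanishes at $\rho=1$ and $\rho=3$, and has degree at most three modulo $p^4$. Hence
\[
\frac p3F_1=\Theta'(3)\equiv-3\Theta'(1)-\frac43\Theta(0)\pmod{p^4}.
\]
Put $z=p\,q_p(2)$. Since $(1+i)^p+(1-i)^p=2\sqrt{1+z}$, we get $\Theta(0)\equiv-\frac32z^2+\frac14z^3\pmod{p^4}$.
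Next, $\Theta'(1)=p\LL_1(2)+4(1+z)\,p\,(2h_4-h_2)$, where $h_m$ is the sum of $1/k$ over $0<k<p$ with $k\equiv p\pmod m$.
According to Z.-H.~Sun~\cite{SunZH}, see also~\cite[Section~4]{MT13}, modulo $p^4$ we have
\begin{gather*}
p\LL_1(2)\equiv-2z-\tfrac7{12}p^3B_{p-3},\\
ph_2\equiv\log(1+z)-\tfrac1{24}p^3B_{p-3},\qquad
ph_4\equiv\tfrac34\log(1+z)-\tfrac1{192}p^3B_{p-3}.
\end{gather*}
Thus $\Theta'(1)\equiv z^2-\frac13z^3-\frac{11}{24}p^3B_{p-3}\pmod{p^4}$, and Equation~\eqref{eq:num} follows.
For example, when $p=7$ both sides are congruent to $161$ modulo $343$.

\end{document}
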